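\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath,latexsym}

\newcommand{\bepr}{{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Sharp solvability criteria for a class of singular \\ elliptic boundary value problems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the pairs $(a,F)$ for which the equation ${\rm div}(a(|\nabla w|)\nabla w)+F(|\nabla w|)/w=0$, studied by D.~Serre, has a positive solution with zero boundary values in every bounded convex domain of $\R^n$, $n\ge2$. The criterion is strictly weaker than solvability in an interval, on which the earlier theory rests. When it fails and $F(r)/(ra(r))$ is monotone at infinity, we characterize the convex domains that still carry a solution, through the flatness of their boundary. Solutions are always concave, a property that contains the Lipschitz estimate in the Hilbert metric.
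\end{abstract}

\section{Introduction}

Throughout, $n\ge2$ and $\Omega$ is a bounded convex open subset of $\R^n$. We study the boundary value problem (BVP)
\begin{eqnarray}
\label{eq:PDE}
{\rm div}(a(|\nabla w|)\nabla w)+\frac{F(|\nabla w|)}w & = 0 & \hbox{ in }\Omega, \\
w & > 0 & \hbox{ in }\Omega, \\
w & = 0 & \hbox{ on }\partial\Omega.
\end{eqnarray}
The functions $a$ and $F$ are even and of class ${\cal C}^\infty$. With $b(r)=ra(r)$, the standing assumptions are
$$a>0,\qquad b'>0,\qquad F\ge0,\qquad F(0)>0.$$
The ellipticity need not be uniform, and no bound is imposed on the growth or the oscillations of $b'$ and $F$. Solutions are sought in ${\cal C}(\overline\Omega)\cap{\cal C}^2(\Omega)$; by Schauder theory they belong to ${\cal C}^\infty(\Omega)$.

\paragraph{Notations.} We write (\ref{eq:PDE}) as $Qw=0$, where
$$Qw=\tr(A(\nabla w)D^2w)+\frac{F(|\nabla w|)}w\,.$$
The symmetric matrix $A(p)$ is smooth in $p$. It has the eigenvalue $b'(|p|)$ along $p$, and $a(|p|)$ on $p^\perp$. We also set
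$$G(r)=\int_0^r\frac{sb'(s)}{F(s)}\,ds,\qquad L(h)=\int_{1/h}^{+\infty}\frac{a(r)}{rF(r)}\,dr,$$
the value $+\infty$ being allowed. The diameter of $\Omega$ is $d$.

\subsection{Data}

Besides $a$ and $F$, the answer depends on how flat $\partial\Omega$ is. An {\em inner normal} at $y\in\partial\Omega$ is a unit vector $\nu$ such that $(x-y)\cdot\nu>0$ in $\Omega$. To the pair $(y,\nu)$ we attach the function
\begin{equation}\label{eq:rho}
\rho_{y,\nu}(h)=\min_{e\perp\nu,\ |e|=1}\ \sup\{(x-y)\cdot e\,|\,x\in\Omega,\ (x-y)\cdot\nu<h\},\qquad h>0.
\end{equation}
In words, one projects the cap of height $h$ on the supporting hyperplane, and takes the radius of the largest disc centered at $y$ inside the projection.

We say that $\Omega$ has a {\em flat side} if $\partial\Omega$ contains an $(n-1)$-dimensional disc. We call $\Omega$ {\em round} if every $y\in\partial\Omega$ lies on the boundary of a ball containing $\Omega$. Smooth convex domains with positive principal curvatures are round.

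\subsection{Motivations}

The model case is $a(r)=(1+r^2)^{-1/2}$, $F=na$. It describes minimal graphs in the hyperbolic space \cite{Lin} and, for $n=2$, self-similar flows of a Chaplygin gas \cite{Ser_Chap,Ser_log}. For that equation, Han, Shen and Wang \cite{HSW} proved existence and concavity in every bounded convex domain. Jian and Li \cite{JL} related the boundary regularity of $w$ to the degree of convexity of $\Omega$.

The general class was introduced by Serre \cite{Ser}, whose theorem is, as far as we know, the best available one. It asserts that the BVP has a unique solution in every bounded convex domain, and that $\log w$ is $1$-Lipschitz for the Hilbert metric, provided that
\begin{equation}\label{eq:Serre}
\int^{+\infty}e^{-G(s)}\frac{b'(s)}{F(s)}\,ds<\infty.
\end{equation}
This hypothesis calls for a comment. The integrand equals $e^{-G}G'/s$, so that (\ref{eq:Serre}) always holds. What the proof in \cite{Ser} uses, when it inverts $G$ over a half-line, is that {\em $G$ is unbounded}, and the theorem should be read with that assumption. Some assumption is needed: Theorem \ref{th:round} below shows that for $a=(1+r^2)^{-1/2}$ and $F=1$, no bounded convex domain carries a solution.

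The upper barrier of \cite{Ser} is built from the solution in an interval. In one space dimension $G(|w'|)+\log w$ is constant, and therefore that solution does not exist when $G$ is bounded. One might expect the same obstruction in a cube. We shall see that this is wrong: the tangential diffusion, measured by $L$, can enforce the boundary condition by itself.

Integral criteria for non-uniformly elliptic Dirichlet problems go back to Serrin \cite{Serrin}; see also \cite[Chapter 14]{GT}. For the operator in (\ref{eq:PDE}) without lower order term, Beck, Bul\'{\i}\v{c}ek and Maringov\'a \cite{BBM} found the sharp condition for solvability with arbitrary regular domains and data, assuming linear growth and a bounded oscillation of $b'$. The obstruction there comes from non-convex parts of the boundary, whereas ours occurs in convex domains.

\subsection{Content of this paper}

The main result identifies the exact range of validity of Serre's theorem and strengthens its conclusion.

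\begin{thm}\label{th:main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The BVP is solvable in every bounded convex domain of $\R^n$.
\item[(ii)] It is solvable in at least one bounded convex domain of $\R^n$ with a flat side.
\item[(iii)] One has
\begin{equation}\label{eq:crit}
\inf_{r\ge0}\frac{F(r)}{a(r)}=0\qquad\hbox{or}\qquad\int_1^{+\infty}\left(rb'(r)+\frac{a(r)}r\right)\frac{dr}{F(r)}=+\infty.
\end{equation}
\end{itemize}
Whether (\ref{eq:crit}) holds or not, a solution in a bounded convex domain is unique and concave. In particular $\log w$ is $1$-Lipschitz for the Hilbert metric.
\end{thm}

For instance, if $F$ is a constant multiple of $a$, as in the model case, then (i) holds for every elliptic $a$. The first alternative in (\ref{eq:crit}) cannot be omitted. To see this, take $a=1$ and $F=(1+r^2)^2$, then lower $F$ to $1/j$ near each integer $j\ge1$, over intervals so short that the integral remains finite.

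When (\ref{eq:crit}) fails, $F$ is positive, $G$ is bounded and $L$ is finite. The next two results deal with this case.

\begin{thm}\label{th:round}
Suppose that (\ref{eq:crit}) fails. If $\inf_{r>0}F/b=0$, the BVP is solvable in every round domain. If $\inf_{r>0}F/b>0$, it is solvable in no bounded convex domain.
\end{thm}

\begin{thm}\label{th:flat}
Suppose that (\ref{eq:crit}) fails and that $F/b$ is non-increasing for large $r$. Then the BVP is solvable in a bounded convex domain $\Omega$ if and only if
\begin{equation}\label{eq:W}
\liminf_{h\rightarrow0+}\frac{\rho_{y,\nu}(h)^2}{L(h)}=0
\end{equation}
for every $y\in\partial\Omega$ and every inner normal $\nu$ at $y$.
\end{thm}

If instead $F/b$ is non-decreasing for large $r$, the second part of Theorem \ref{th:round} applies. Solvability is thus decided for every convex domain as soon as $F/b$ is eventually monotone. We do not know a pointwise criterion like (\ref{eq:W}) when $F/b$ oscillates arbitrarily.

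\paragraph{An example.} Let $a=(1+r^4)^{-1/4}$ and $F=(1+r^2)^{-\beta/2}$. Then $b'=(1+r^4)^{-5/4}$, and the argument of \cite{Ser} covers the range $\beta\ge3$. Our results give the whole picture.
\begin{itemize}
\item If $\beta\ge1$, the BVP is solvable in every bounded convex domain, although for $\beta<3$ it is not solvable in an interval.
\item If $0<\beta<1$, it is solvable if and only if $\liminf h^{\beta-1}\rho_{y,\nu}(h)^2=0$ for all $(y,\nu)$. In the unit ball of $\ell^q$, $2\le q<\infty$, all caps have diameter $O(h^{1/q})$, and $\rho$ is exactly of this order at the poles. There the BVP is solvable if and only if $q<2/(1-\beta)$.
\item If $\beta\le0$, it is solvable in no bounded convex domain.
\end{itemize}

Sections \ref{s:geom} and \ref{s:strat} collect the tools. Barriers are constructed in Section \ref{s:bar} and concavity is proved in Section \ref{s:Lip}. Sections \ref{s:exist} and \ref{s:non} establish the existence and non-existence statements, respectively.

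\section{A gauge of flatness for a convex domain}\label{s:geom}

Whenever a pair $(y,\nu)$ is fixed, we use {\em adapted coordinates} $x=(x',x_n)$, in which $y=0$ and $\nu=e_n$, and we write $\rho$ for $\rho_{y,\nu}$. Then $\Omega\subset\{x_n>0\}$ and $0\le\rho\le d$.

\begin{lemma}\label{l:geom}
In adapted coordinates, the following holds for $h>0$.
\begin{itemize}
\item[(a)] There is a unit vector $e\perp e_n$ such that $x\cdot e\le\rho(h)$ in $\Omega\cap\{x_n<h\}$.
\item[(b)] If $p_n\ge0$, then $\sup_{x\in\Omega}(-p\cdot x)\ge|p'|\rho(h)-p_nh$.
\item[(c)] If $y$ lies on the boundary of a ball of radius $R$ contained in $\Omega$, then $\rho(h)^2\ge Rh$ for $h\le R$. If $y$ is the center of an $(n-1)$-dimensional disc of radius $\rho_0$ contained in $\partial\Omega$, then $\rho(h)\ge\rho_0$.
\end{itemize}
\end{lemma}

\bepr
For (a), take a minimizer in (\ref{eq:rho}). For (b), write $p'=-|p'|e$ and restrict the supremum to the cap. For (c), the cap of the ball projects on a disc of radius $\sqrt{2Rh-h^2}$; in the second case the disc lies in $\{x_n=0\}$ and in the closure of the cap.
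\enpr

We also recall the Hilbert metric. If $y,x,z,\bar y$ are aligned in this order, with $x,z\in\Omega$ and $y,\bar y\in\partial\Omega$, then
$$d_H(x,z)=\log\frac{|z-y|}{|x-y|}+\log\frac{|x-\bar y|}{|z-\bar y|}\,.$$
Both terms are non-negative. If $w$ is positive and concave, the first term bounds $\log(w(z)/w(x))$ from above, and the second one bounds $\log(w(x)/w(z))$. Hence the last assertion of Theorem \ref{th:main} follows from concavity.

\section{The strategy for existence, uniqueness and non-existence}\label{s:strat}

We need the classical comparison principle for the slightly more general operator
\begin{equation}\label{eq:gen}
\tilde Qu=\tr(A(\nabla u)D^2u)+E(|\nabla u|)g(u).
\end{equation}
Here $E\ge0$ is even and smooth, and $g$ is smooth, positive and non-increasing, either on $\R$ or on $(0,+\infty)$. In the latter case the functions on which $\tilde Q$ acts are assumed positive in the interior.

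\begin{lemma}\label{l:MP}
Let $\omega$ be a bounded open set, and let $u,v\in{\cal C}(\overline\omega)\cap{\cal C}^2(\omega)$ satisfy $\tilde Qu\ge0\ge\tilde Qv$. Then $u-v\le\max\{0,\max_{\partial\omega}(u-v)\}$ in $\omega$.
\end{lemma}

\bepr
Where $z=u-v$ is positive we have $g(u)\le g(v)$, hence $\tr(A(\nabla u)D^2z)+X\cdot\nabla z\ge0$ for some continuous field $X$. If the conclusion failed, the set of maximum points of $z$ would be a non-empty compact subset of $\omega$. By Hopf's strong maximum principle it would also be open, which is absurd.
\enpr

This proves uniqueness. For existence, we construct a positive solution of (\ref{eq:PDE}) for {\em all} $a$, $F$ and $\Omega$, as a limit of approximations. Compactness comes from Serre's scaling argument. The remaining question is whether the limit vanishes on $\partial\Omega$, and this is settled by barriers.

For non-existence, we compare the Legendre transform of the concave solution with explicit convex functions. The gradient is then the independent variable, so that the oscillations of $b'$ and $F$ do no harm.

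\paragraph{Remark.} The following heuristics, not used in the proofs, explains the role of $L$. Put $f(s)=F(1/s)/b(1/s)$, so that $L(h)=\int_0^hds/f(s)$. If $b'$ is neglected, (\ref{eq:PDE}) says that the level set $\{w=t\}$ moves with a normal speed $s$ given by $f(s)=tH$, where $H$ is its mean curvature. The boundary condition is lost when some point of $\partial\Omega$ does not move at once. Andrews, McCoy and Zheng \cite{AMZ} showed that flat sides persist under curvature flows of homogeneity larger than one, which agrees with the range $0<\beta<1$ in our example. The condition $L<\infty$ has the form of the criterion for finite propagation in porous media \cite{Pel}.

\section{The barrier functions}\label{s:bar}

\subsection{The upper barriers}

Place the origin in $\overline\Omega$ and set $v_+=M-|x|^2/(2d)$. In $\Omega$ we have $|\nabla v_+|\le1$ and, for $M>d/2$,
$$Qv_+\le-\frac1d\min_{|p|\le1}\tr A(p)+\frac{\max_{[0,1]}F}{M-d/2}\,.$$
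We fix $M$ once and for all, so large that
\begin{equation}\label{eq:M}
Qv_+\le0,\qquad1\le v_+\le M\qquad\hbox{in }\Omega.
\end{equation}

An {\em $\epsilon$-barrier} at $y\in\partial\Omega$ consists of an open neighbourhood $O$ of $y$ in $\R^n$ and a function $v\in{\cal C}(\overline{\Omega\cap O})\cap{\cal C}^2(\Omega\cap O)$ such that
$$Qv\le0\ \hbox{ and }\ v\ge\epsilon\ \hbox{ in }\Omega\cap O,\qquad v\ge M\ \hbox{ on }\Omega\cap\partial O,\qquad v(y)\le2\epsilon.$$
The point $y$ is {\em regular} if it has an $\epsilon$-barrier for every small $\epsilon>0$.

Our main barrier is the sum of an affine function and of a function of $x_n$. This form is classical for non-constant boundary data \cite[Section 14.2]{GT}. Here the data vanish, and we tilt them on purpose in order to bring the tangential diffusion into play.

\begin{lemma}\label{l:tilt}
Assume $F>0$ and fix $(y,\nu)$. Let $\epsilon,\ell,h>0$ satisfy $\rho(h)\le\ell$, $\epsilon h\le M\ell$ and
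\begin{equation}\label{eq:tilt}
\epsilon\int_{2M/h}^{+\infty}\left(\frac34\,rb'(r)+\frac{\epsilon^2}{\ell^2}\,\frac{a(r)}r\right)\frac{dr}{F(r)}>M.
\end{equation}
Then there is an $\epsilon$-barrier at $y$.
\end{lemma}

\bepr
Set $\tau=\epsilon/\ell$ and $r_1=2M/h$, so that $r_1\ge2\tau$. For $r\ge r_1$, define
$$\alpha(r)=\left(1-\frac{\tau^2}{r^2}\right)b'(r)+\frac{\tau^2}{r^2}\,a(r).$$
By (\ref{eq:tilt}), there is a finite $r_2>r_1$ with $\epsilon\int_{r_1}^{r_2}r\alpha/F\,dr=M$. The relation
$$\epsilon\int_{P(t)}^{r_2}\frac{r\alpha(r)}{F(r)}\,dr=t$$
defines a smooth function $P:[0,M]\rightarrow[r_1,r_2]$. Let $V$ solve
$$V'=\sqrt{P(V)^2-\tau^2},\qquad V(0)=0.$$
Since $V'\ge r_1/2=M/h$, the function $V$ reaches $M$ at some $h_1\le h$. On $[0,h_1]$,
$$V''=P(V)P'(V)=-\frac{F(P(V))}{\epsilon\,\alpha(P(V))}\,.$$
With $e$ given by Lemma \ref{l:geom}(a), we set
$$O=\{x_n<h_1\},\qquad v(x)=\epsilon+\tau(\ell-x\cdot e)+V(x_n).$$
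Then $v\ge\epsilon$ in $\Omega\cap O$, $v\ge M$ on $\Omega\cap\partial O$, and $v(0)=2\epsilon$. Moreover $r:=|\nabla v|$ equals $P(V)$, and $A_{nn}(\nabla v)=\alpha(r)$. Therefore
$$Qv=\alpha(r)V''+\frac{F(r)}v=F(r)\left(\frac1v-\frac1\epsilon\right)\le0.$$
\enpr

\begin{prop}\label{p:reg}
A point $y\in\partial\Omega$ is regular in each of the following cases.
\begin{itemize}
\item[(a)] Condition (\ref{eq:crit}) holds.
\item[(b)] $F>0$, $\inf_{r>0} F/b=0$, and $y$ lies on the boundary of a ball containing $\Omega$.
\item[(c)] The assumptions of Theorem \ref{th:flat} hold, and (\ref{eq:W}) is true for some inner normal at $y$.
\end{itemize}
\end{prop}

\bepr
(a) If $F>0$ and the integral in (\ref{eq:crit}) diverges, Lemma \ref{l:tilt} applies with $\ell=h=d$, for every $\epsilon\le1$.

Otherwise $\inf F/a=0$. Choose $r$ such that $F(r)\le\epsilon^2a(r)/d^2$. Because $F(0)>0$, this $r$ stays away from $0$ as $\epsilon\rightarrow0$. Thus $R:=rd^2/(2\epsilon)\ge2d$ for small $\epsilon$. In adapted coordinates, take $O=\R^n$ and
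$$v(x)=2\epsilon+r(R-|x-Re_n|).$$
In $\Omega$ we have $0<|x-Re_n|\le\sqrt{R^2+d^2}\le R+d^2/(2R)\le2R$. It follows that $v\ge\epsilon$ and
$$Qv=-\frac{(n-1)b(r)}{|x-Re_n|}+\frac{F(r)}v\le-\frac{\epsilon\,a(r)}{d^2}+\frac{F(r)}\epsilon\le0.$$
Finally $v(0)=2\epsilon$.

(b) Let $B(x_0;R)$ be the ball. Since $F>0$, the ratio $F/b$ is bounded away from zero on bounded intervals. We may therefore choose $r\ge2M/R$ with $F(r)\le\epsilon b(r)/R$. Take $O=\{|x-x_0|>R/2\}$ and $v=\epsilon+r(R-|x-x_0|)$. Then $Qv\le-b(r)/R+F(r)/\epsilon\le0$, and the other requirements are clear.

(c) The derivative $L'(h)=b(1/h)/F(1/h)$ is non-increasing on some interval $(0,h_0]$. Hence $L$ is concave there, with $L(0+)=0$, and $L(\theta h)\ge\theta L(h)$ for $\theta\le1$ and $h\le h_0$. Given $\epsilon$, define $\ell=\ell(h)$ by
$$\ell^2=\frac{\epsilon^3}{4M^2}\,L(h).$$
By (\ref{eq:W}), there are arbitrarily small $h$ with $\rho(h)\le\ell$. Since $L(h)\ge hL(h_0)/h_0$, we also have $\epsilon h\le M\ell$ when $h$ is small. The left-hand side of (\ref{eq:tilt}) is at least
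$$\frac{\epsilon^3}{\ell^2}\,L\left(\frac h{2M}\right)\ge\frac{\epsilon^3L(h)}{2M\ell^2}=2M,$$
and Lemma \ref{l:tilt} applies.
\enpr

\subsection{The lower barrier}\label{ss:low}

As in \cite{Ser}, we use paraboloids. In a ball $B(x_0;R)$, let
$$v_-(x)=\frac{c_*}{2R}(R^2-|x-x_0|^2),\qquad 0<c_*\le1.$$
We have $|\nabla v_-|\le c_*$ and $0<v_-\le c_*R/2$, whence
$$R\,Qv_-\ge-c_*\max_{|p|\le1}\tr A(p)+\frac2{c_*}\min_{[0,c_*]}F.$$
Since $F(0)>0$, we can fix $c_*$, independently of the ball, so that $Qv_-\ge0$.

\section{The Lipschitz estimate}\label{s:Lip}

The first lemma and its proof are due to Serre \cite{Ser_log,Ser}. We state it in a form suited to the proof of concavity.

\begin{lemma}\label{l:scal}
Let $u\in{\cal C}(\overline\Omega)\cap{\cal C}^2(\Omega)$ be a positive solution of (\ref{eq:PDE}), equal to a constant $\epsilon\ge0$ on $\partial\Omega$. Then
\begin{equation}\label{eq:scal}
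\theta u(x)\le u(y+\theta(x-y)),\qquad\forall x,y\in\overline\Omega,\quad\forall\theta\in(0,1],
\end{equation}
and $|\nabla u(x)|\le u(x)/\dist(x,\partial\Omega)$ in $\Omega$.
\end{lemma}

\bepr
Since $\tr(A(\nabla u)D^2u)\le0$, we have $u\ge\epsilon$. The function $z\mapsto\theta u(y+(z-y)/\theta)$ solves (\ref{eq:PDE}) in $y+\theta(\Omega-y)\subset\Omega$. On the boundary of that set it equals $\theta\epsilon\le u$. Lemma \ref{l:MP} gives (\ref{eq:scal}). Differentiating at $\theta=1$, we find $\nabla u(x)\cdot(x-y)\le u(x)$ for all $y\in\overline\Omega$, whence the gradient bound.
\enpr

A global bound is available when the source vanishes at some slope.

\begin{lemma}\label{l:slope}
In (\ref{eq:gen}), suppose that $E(r_*)=0$ for some $r_*>0$. If $u\in{\cal C}(\overline\Omega)\cap{\cal C}^2(\Omega)$ solves $\tilde Qu=0$ and equals a constant $\epsilon\ge0$ on $\partial\Omega$, then
$$\epsilon\le u\le\epsilon+r_*\dist(\cdot,\partial\Omega),\qquad|\nabla u|\le r_*.$$
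\end{lemma}

\bepr
As above, $u\ge\epsilon$. For every pair $(y,\nu)$, the affine function $\epsilon+r_*(x-y)\cdot\nu$ solves the equation, hence dominates $u$. The infimum over $(y,\nu)$ gives the upper bound. Given $z\in\R^n$, these bounds imply $u(x+z)-u(x)\le r_*|z|$ on the boundary of $\Omega\cap(\Omega-z)$. By Lemma \ref{l:MP}, the same holds in the interior.
\enpr

\subsection{From the Hilbert estimate to concavity}

We use the concavity function of Korevaar \cite{Kor} and Kennington \cite{Ken}. The usual difficulty is to exclude a maximum at the boundary. Inequality (\ref{eq:scal}) does precisely this, with no information on the regularity of $\partial\Omega$ or on the slope of $w$.

\begin{prop}\label{p:conc}
Every solution of the BVP in a bounded convex domain is concave.
\end{prop}

\bepr
We first check that $F(|\nabla w|)>0$ in $\Omega$. Suppose that $F$ has a smallest positive zero $r_*$. Lemma \ref{l:slope} gives $|\nabla w|\le r_*$. Assume that $\nabla w=r_*e$ at some point, with $|e|=1$. The function $\zeta=e\cdot\nabla w\le r_*$ satisfies
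$$\tr(A(\nabla w)D^2\zeta)+X\cdot\nabla\zeta=\frac{F(|\nabla w|)}{w^2}\,\zeta$$
with $X$ continuous. The right-hand side is non-negative near the set $\{\zeta=r_*\}$. By the strong maximum principle this set is open, and therefore equal to $\Omega$. That is impossible at a maximum point of $w$. Hence $|\nabla w|<r_*$.

Now suppose that the function
$$(x,y,t)\mapsto(1-t)w(x)+tw(y)-w((1-t)x+ty)$$
has a positive maximum over $\overline\Omega\times\overline\Omega\times[0,1]$, reached at $(x,y,t)$. Then $0<t<1$, and (\ref{eq:scal}) shows that neither $x$ nor $y$ lies on $\partial\Omega$. Put $z=(1-t)x+ty$ and $\mu=(1-t)w(x)+tw(y)$, so that $\mu>w(z)$. The first-order conditions say that $\nabla w$ takes the same value $p$ at $x$, $y$ and $z$. Let us move $x$ and $y$ with velocities $w(x)\xi$ and $w(y)\xi$, where $\xi\in\R^n$ is arbitrary. The second-order condition gives
$$(1-t)w(x)^2D^2w(x)+tw(y)^2D^2w(y)\le\mu^2D^2w(z).$$
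Taking the trace against $A(p)$ and using the equation, we obtain
$$-\mu F(|p|)\le-\frac{\mu^2}{w(z)}\,F(|p|).$$
Since $F(|p|)>0$, this means $\mu\le w(z)$, a contradiction.
\enpr

\section{Existence proof}\label{s:exist}

In view of Proposition \ref{p:reg}, the existence statements of the three theorems follow from the next result.

\begin{prop}\label{p:exist}
If every point of $\partial\Omega$ is regular, the BVP has a solution.
\end{prop}

\subsection{Relaxation of the problem}

Choose smooth convex domains $\Omega_k$, $k\ge1$, such that $\overline{\Omega_k}\subset\Omega$ and every compact subset of $\Omega$ lies in $\Omega_k$ for large $k$. Let $\chi:\R\rightarrow[0,1]$ be even and smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. Set $F_k(r)=\chi(r/k)F(r)$. Let $g_k$ be smooth, positive and non-increasing on $\R$, with $g_k(t)=1/t$ for $t\ge1/k$. For $s\in[0,1]$, consider
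\begin{equation}\label{eq:approx}
\tr(A(\nabla u)D^2u)+sF_k(|\nabla u|)g_k(u)=0\quad\hbox{in }\Omega_k,\qquad u=\frac1k\quad\hbox{on }\partial\Omega_k.
\end{equation}
We apply to $u-1/k$ the Leray--Schauder theorem in the form of \cite[Theorem 13.8]{GT}. The domain and the coefficients being smooth and the operator elliptic, it states that (\ref{eq:approx}) is solvable in ${\cal C}^{2,\alpha}(\overline{\Omega_k})$ for $s=1$, provided that all the solutions in that class are bounded in ${\cal C}^1(\overline{\Omega_k})$, uniformly in $s$. Lemma \ref{l:slope}, with $r_*=2k$, supplies this bound.

We obtain a function $u_k\ge1/k$, which solves (\ref{eq:PDE}) with $F_k$ in place of $F$. Since $F_k\le F$, it satisfies $Qu_k\ge0$.

\subsection{Passage to the limit}

By (\ref{eq:M}) and Lemma \ref{l:MP}, $u_k\le M$. The paraboloids of Section \ref{ss:low} have slope at most $1$, so they are sub-solutions for $F_k$ too. Together with Lemma \ref{l:scal}, applied to $F_k$ and $\Omega_k$, this gives
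$$\frac{c_*}2\dist(x,\partial\Omega_k)\le u_k(x)\le M,\qquad|\nabla u_k(x)|\le\frac M{\dist(x,\partial\Omega_k)}\,.$$
On a given compact subset of $\Omega$ and for large $k$, the functions $u_k$ therefore solve (\ref{eq:PDE}) itself, with $u_k$, $1/u_k$ and $\nabla u_k$ uniformly bounded. The interior H\"older estimate of the gradient and the Schauder estimates \cite[Chapters 13 and 6]{GT} then bound all their derivatives locally. A subsequence converges in ${\cal C}^2_{loc}(\Omega)$ to a smooth positive solution $w$ of (\ref{eq:PDE}).

Let $(O,v)$ be an $\epsilon$-barrier at $y\in\partial\Omega$. If $k\ge1/\epsilon$, then $u_k\le v$ on the boundary of $\Omega_k\cap O$, hence in that set. In the limit, $w\le v$ in $\Omega\cap O$, and $\limsup_{x\rightarrow y}w(x)\le2\epsilon$. Since $\epsilon$ is arbitrarily small, $w$ extends continuously by zero to $\partial\Omega$. Proposition \ref{p:exist} is proved.

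\section{Non-existence proof}\label{s:non}

In this section (\ref{eq:crit}) fails, so that
\begin{equation}\label{eq:fail}
\sup\frac aF<\infty,\qquad\int_1^{+\infty}\frac{rb'}F\,dr<\infty,\qquad\int_1^{+\infty}\frac a{rF}\,dr<\infty.
\end{equation}
We assume that $w$ solves the BVP in $\Omega$, and we show that $\partial\Omega$ is nowhere too flat. The argument is a dual form of the classical comparison with surfaces having a vertical tangent \cite{Serrin}, \cite[Section 14.4]{GT}.

\subsection{A minimum principle for the Legendre transform}

Fix $(y,\nu)$ and adapted coordinates. The function
$$w^*(p)=\max_{x\in\overline\Omega}(w(x)-p\cdot x)$$
is convex and non-negative. Since $w^*(0)>0$, there are $r_0,c_0>0$ such that
\begin{equation}\label{eq:small}
w^*(p)\ge c_0\qquad\hbox{for }|p|=r_0.
\end{equation}
Lemma \ref{l:geom}(b) yields
\begin{equation}\label{eq:supp}
w^*(p)\ge|p'|\rho(h)-p_nh\qquad\hbox{for }p_n\ge0,\ h>0.
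\end{equation}
Because $w$ is continuous and vanishes on $\overline\Omega\cap\{x_n=0\}$, we also have
\begin{equation}\label{eq:lim}
\lim_{r\rightarrow+\infty}w^*(re_n)=0.
\end{equation}

Let $U$ be a bounded open subset of $\{p_n>0\}$. We call $\psi\in{\cal C}(\overline U)\cap{\cal C}^2(U)$ {\em admissible} if $\psi\ge1$, $D^2\psi$ is positive definite, and
\begin{equation}\label{eq:adm}
0<(\psi-p\cdot\nabla\psi)\,\tr\left(A(p)(D^2\psi)^{-1}\right)<F(|p|)\qquad\hbox{in }U.
\end{equation}

\begin{lemma}\label{l:min}
If $\psi$ is admissible and $\eta>0$, the minimum of $(w^*+\eta p_n)/\psi$ over $\overline U$ is reached on $\partial U$.
\end{lemma}

\bepr
Suppose that the minimum $\mu$ is reached at $\bar p\in U$. Then $\mu>0$, and $\phi=\mu\psi-\eta p_n$ touches $w^*$ from below at $\bar p$. As $w^*$ is convex, $\nabla\phi(\bar p)$ is a subgradient of $w^*$ at $\bar p$. In other words, with $\bar x=-\nabla\phi(\bar p)$, the point $\bar p$ minimizes $p\mapsto w^*(p)+p\cdot\bar x$ over $\R^n$.

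By Proposition \ref{p:conc} and convex duality, $\inf_p(w^*(p)+p\cdot x)$ equals $w(x)$ in $\overline\Omega$, and $-\infty$ elsewhere. Therefore $\bar x\in\overline\Omega$ and
$$w(\bar x)=w^*(\bar p)+\bar p\cdot\bar x=\mu(\psi-p\cdot\nabla\psi)(\bar p)>0.$$
It follows that $\bar x\in\Omega$ and $\nabla w(\bar x)=\bar p$.

Let $S=\mu D^2\psi(\bar p)$. For small $z$, put $p=\nabla w(\bar x+z)$ and $q=p-\bar p=O(|z|)$. Using the concavity of $w$, and then $w^*\ge\phi$, we find
\begin{align*}
w(\bar x+z)&=w^*(p)+p\cdot(\bar x+z)\\
&\ge w(\bar x)+\bar p\cdot z+q\cdot z+\tfrac12Sq\cdot q+o(|z|^2)\\
&\ge w(\bar x)+\bar p\cdot z-\tfrac12S^{-1}z\cdot z+o(|z|^2).
\end{align*}
Hence $-D^2w(\bar x)\le S^{-1}$. The equation at $\bar x$ now gives $F(|\bar p|)\le w(\bar x)\tr(A(\bar p)S^{-1})$. The factor $\mu$ cancels, and this contradicts (\ref{eq:adm}).
\enpr

\begin{cor}\label{c:test}
There do not exist constants $c,C>0$ such that, for every small $\eta>0$, one can find a set $U$ and an admissible $\psi\le C$ on $U$ with
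$$\{re_n\,|\,r_0<r<1/(2\eta)\}\subset U,\qquad w^*+\eta p_n\ge c\quad\hbox{on }\partial U.$$
\end{cor}

\bepr
Lemma \ref{l:min} would give $w^*(re_n)+\eta r\ge c/C$ for $r_0<r<1/(2\eta)$. Letting $\eta\rightarrow0$ and then $r\rightarrow+\infty$, we would contradict (\ref{eq:lim}).
\enpr

Our two test functions have a radial part of the same form. Given a smooth positive integrable function $\lambda$ on $[r_0,+\infty)$, we set
$$m(r)=\exp\left(2\int_r^{+\infty}\lambda(s)\,ds\right),\qquad m_0=m(r_0),\qquad\kappa(r)=r\int_r^{+\infty}\frac{m(s)}{s^2}\,ds.$$
Then
$$1\le\kappa\le m\le m_0,\qquad\kappa-r\kappa'=m,\qquad\kappa''=\frac{2m\lambda}r\,,\qquad\frac{\kappa'}r\ge-\frac{m_0}{r^2}\,.$$
From now on $r=|p|$, and a vector $\zeta$ is decomposed as $\zeta=tp/r+\zeta^\perp$ with $\zeta^\perp\cdot p=0$. The function $K(p)=\kappa(|p|)$ satisfies $K-p\cdot\nabla K=m$ and
\begin{equation}\label{eq:K}
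D^2K\,\zeta\cdot\zeta\ge\frac{2m\lambda}r\,t^2-\frac{m_0}{r^2}\,|\zeta^\perp|^2.
\end{equation}
For a function $\psi\ge1$ to be admissible, it is enough that
\begin{equation}\label{eq:suff}
0<\psi-p\cdot\nabla\psi\le m,\qquad D^2\psi\,\zeta\cdot\zeta\ge\frac{2mb'}F\,t^2+\frac{2nm_0a}F\,|\zeta^\perp|^2.
\end{equation}
Indeed, inversion reverses the order of positive definite matrices, so the product in (\ref{eq:adm}) is then at most $\frac12F+\frac{n-1}{2n}F<F$.

\subsection{Flat sides}

\begin{prop}\label{p:side}
If (\ref{eq:crit}) fails and $\Omega$ has a flat side, the BVP has no solution.
\end{prop}

\bepr
Let $y$ be the center of a disc of radius $\rho_0$ in $\partial\Omega$. By (\ref{eq:supp}) and Lemma \ref{l:geom}(c), a solution satisfies $w^*(p)\ge\rho_0|p'|$ for $p_n\ge0$.

Define $j(r)=a(r)/F(r)+r^{-2}$. By (\ref{eq:fail}), $j$ is bounded on $[r_0,+\infty)$ by some $j_0\ge1$, and $\lambda=rb'/F+j/r$ is integrable there. Choose $N\ge\max\{2r_0^{-2},4(2n+1)j_0m_0\}$ and set
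$$\psi(p)=K(p)+\frac N2|p'|^2,\qquad U=\{p\,|\,0<p_n<1/\eta,\ |p|>r_0,\ N|p'|^2<1\}.$$
In $U$ we have $1\le\psi\le m_0+1$ and $\psi-p\cdot\nabla\psi=m-\frac N2|p'|^2\in[\frac12,m]$.

Since $|p'|^2\le r^2/2$ and $|\zeta^\perp\cdot e_n|\le|\zeta^\perp|\,|p'|/r$, we have $|(\zeta^\perp)'|^2\ge\frac12|\zeta^\perp|^2$. Therefore
$$|\zeta'|^2\ge\frac12|(\zeta^\perp)'|^2-\frac{|p'|^2}{r^2}\,t^2\ge\frac14|\zeta^\perp|^2-\frac{t^2}{Nr^2}\,.$$
We use only the fraction $j/j_0$ of this inequality:
$$N|\zeta'|^2\ge\frac j{j_0}N|\zeta'|^2\ge\frac{Nj}{4j_0}|\zeta^\perp|^2-\frac j{r^2}\,t^2.$$
Adding (\ref{eq:K}), and recalling that $m\ge1$ and $r^{-2}\le j$, we get
$$D^2\psi\,\zeta\cdot\zeta\ge\frac{2mb'}F\,t^2+j\left(\frac N{4j_0}-m_0\right)|\zeta^\perp|^2.$$
As $j\ge a/F$, condition (\ref{eq:suff}) holds and $\psi$ is admissible.

At a point of $\partial U$, one has $|p|=r_0$, or $|p'|=N^{-1/2}$, or $p_n=1/\eta$. In all cases
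$$w^*+\eta p_n\ge\min\{c_0,\rho_0N^{-1/2},1\}.$$
The constants do not depend on $\eta$, which contradicts Corollary \ref{c:test}.
\enpr

This is the implication (ii)$\Rightarrow$(iii) of Theorem \ref{th:main}. We proved (iii)$\Rightarrow$(i) in Section \ref{s:exist}, and (i)$\Rightarrow$(ii) is obvious. With Lemma \ref{l:MP} and Proposition \ref{p:conc}, the proof of Theorem \ref{th:main} is complete.

\subsection{Flat points}

\begin{prop}\label{p:point}
Suppose that (\ref{eq:crit}) fails. Let $f$ be smooth, positive and non-decreasing on $(0,h_0]$, with
$$f(s)\le\frac{F(1/s)}{b(1/s)}\,,\qquad\Lambda(h):=\int_0^h\frac{ds}{f(s)}<\infty.$$
If $\liminf_{h\rightarrow0+}\rho_{y,\nu}(h)^2/\Lambda(h)>0$ for some pair $(y,\nu)$, the BVP has no solution.
\end{prop}

\bepr
Decreasing $h_0$, we may assume that $2h_0f(h_0)\le1$, and that $\rho^2\ge\delta^2\Lambda$ on $(0,h_0]$ for some $\delta\in(0,1]$. There is a constant $C_0$ such that
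\begin{equation}\label{eq:C0}
f(s)\le C_0\frac{F(r)}{b(r)}\qquad\hbox{whenever }s\le\min\{h_0,1/r\}.
\end{equation}
For $r\ge1/h_0$ this follows from the monotonicity of $f$. For smaller $r$ it holds because $F/b$ is bounded away from zero on bounded intervals.

\medskip

{\em The test function.} Given $\eta\in(0,h_0)$, let $\gamma$ be the even convex solution of
$$\gamma''=\frac1{f(\gamma)}\,,\qquad\gamma(0)=\eta,\qquad\gamma'(0)=0.$$
Since $\gamma''\ge1/f(h_0)$, it reaches the value $h_0$ at some $\xi_1\in(0,1]$. For $p_n>0$ and $\xi:=|p'|/p_n\le\xi_1$, define $\sigma(p)=p_n\gamma(\xi)$. This function is homogeneous of degree one. We take $\lambda=rb'/F$ and set
$$\psi=K+N\sigma,\qquad N=m_0\left(2nC_0+\frac{f(h_0)}{r_0}\right),$$
$$U=\{p\,|\,p_n>0,\ |p|>r_0,\ \xi<\xi_1,\ \sigma(p)<1/2\}.$$
In $\overline U$ we have $r\le2p_n$ and $\eta p_n\le\sigma\le\frac12$, so $U$ is bounded. It contains $re_n$ for $r_0<r<1/(2\eta)$. Moreover $1\le\psi\le m_0+N/2$ and $\psi-p\cdot\nabla\psi=m$.

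\medskip

{\em Admissibility.} On $[0,\xi_1]$ the function $\gamma''$ is non-increasing, hence $\gamma'(\xi)/\xi\ge\gamma''(\xi)$. The Hessian of the radial function $\Gamma(z)=\gamma(|z|)$, $z\in\R^{n-1}$, is therefore at least $1/f(\gamma)$ times the identity. Let $\hat\zeta=\zeta'-\zeta_np'/p_n$. The vector $(\hat\zeta,0)$ differs from $\zeta$ by a multiple of $p$, so $|\hat\zeta|\ge|\zeta^\perp|$. Thus
$$D^2\sigma\,\zeta\cdot\zeta=\frac1{p_n}D^2\Gamma\left(\frac{p'}{p_n}\right)\hat\zeta\cdot\hat\zeta\ge\frac{|\zeta^\perp|^2}{rf(\gamma)}\,.$$
We combine this with (\ref{eq:K}) and with the inequality
$$\frac{m_0}{r^2}\le\frac{m_0f(h_0)}{r_0}\,\frac1{rf(\gamma)}\,,$$
to obtain
$$D^2\psi\,\zeta\cdot\zeta\ge\frac{2mb'}F\,t^2+\frac{2nm_0C_0}{rf(\gamma)}\,|\zeta^\perp|^2.$$
In $U$ we have $\gamma=\sigma/p_n\le1/r$. Hence (\ref{eq:C0}) gives $C_0/(rf(\gamma))\ge a(r)/F(r)$, and (\ref{eq:suff}) holds.

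\medskip

{\em The boundary values.} Integrating the differential equation once, we find $\gamma'^2=2(\Lambda(\gamma)-\Lambda(\eta))$. By convexity,
$$\gamma-\eta\le\xi\gamma'\le\xi\sqrt{2\Lambda(\gamma)}.$$
Put $\theta=\delta^2/8$. Since $\Lambda$ is concave and vanishes at $0$,
$$\xi\rho(\theta\gamma)\ge\delta\xi\sqrt{\theta\Lambda(\gamma)}\ge\delta\sqrt{\theta/2}\,(\gamma-\eta)=2\theta(\gamma-\eta).$$
Inequality (\ref{eq:supp}) with $h=\theta\gamma$ now gives $w^*\ge\theta\sigma-2\theta\eta p_n$, and therefore
$$w^*+\eta p_n\ge\theta\sigma\qquad\hbox{in }\overline U.$$
At a point of $\partial U$, one has $|p|=r_0$, or $\sigma=\frac12$, or $\xi=\xi_1$. In the last case $\sigma=h_0p_n\ge h_0r_0/2$. With (\ref{eq:small}), we conclude that
$$w^*+\eta p_n\ge\min\{c_0,\theta/2,\theta h_0r_0/2\}\qquad\hbox{on }\partial U.$$
Neither this bound nor $m_0+N/2$ depends on $\eta$. This contradicts Corollary \ref{c:test}.
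\enpr

Taking $f(s)=F(1/s)/b(1/s)$, for which $\Lambda=L$, we obtain the necessity of (\ref{eq:W}). This completes the proof of Theorem \ref{th:flat}.

Finally, if $\inf F/b>0$, we take $f$ constant and equal to this infimum, so that $\Lambda$ is linear. Let $y$ be a boundary point closest to some interior point. By Lemma \ref{l:geom}(c), Proposition \ref{p:point} applies at $y$, whatever the domain. This completes the proof of Theorem \ref{th:round}.

\end{document}
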